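\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath}
\usepackage{amsthm}
\usepackage{algorithm}
\usepackage{hyperref}
\usepackage[left=27mm,right=27mm,top=27mm,bottom=27mm]{geometry}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\slack}{slack}
\DeclareMathOperator{\MF}{MF}
\newcommand{\OPT}{\mathrm{OPT}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}

\title{Fractional Node-Connectivity Terminal Backup\\ in Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{node-connectivity terminal backup problem} asks for cheapest edge-capacities
under which every terminal of a node-capacitated network can send a prescribed amount of flow to the other terminals.
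Its LP-relaxation is half-integral (Fukunaga (2016)).
Hirai and Ikeda (2020) found a half-integral optimal solution in
$O(m\log(nUA)\cdot\MF(kn,m+k^2n))$ time for a network with $n$ nodes, $m$ edges, $k$ terminals,
edge-capacities at most $U$, and edge-costs at most $A$,
where $\MF$ is the time for one max-flow computation.
This bound is at least quadratic in $m$ for any max-flow algorithm.

In this paper, we give a deterministic algorithm for the same task that runs in
$m^{3/2+o(1)}\log^{O(1)}(nUA)$ time, for any number of terminals.
It rests on a structure theorem for isolating cuts in hypergraphs:
the cuts of each terminal can be confined to a region, at a loss proportional to their slack,
in such a way that no point lies in three regions.
The confined LP is a bidirected flow problem,
and it approximates the original LP well enough to follow a central path.
\end{abstract}

\section{Introduction}

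Minimum-cost flows can now be computed in almost-linear time~\cite{Brand2023,Chen2025}.
This progress does not carry over automatically to problems in which several flows share a network,
since already directed two-commodity flow is as hard as linear programming~\cite{Ding2022}.
The present paper shows how to use it for one such problem,
the LP-relaxation of the \emph{terminal backup problem}.
Here each terminal has a flow of its own, and all these flows use the same purchased capacities.

An instance consists of a simple undirected graph $(V,E)$,
a set $S\subseteq V$ of at least three \emph{terminals},
edge-capacities $u\in\mathbb{Z}_+^E$, node-capacities $c\in\mathbb{Z}_+^{V\setminus S}$,
edge-costs $a\in\mathbb{Z}_+^E$, and requirements $r\in\mathbb{Z}_+^S$.
A vector $x\in\mathbb{R}^E$ with $0\le x\le u$ is \emph{feasible} if, for each $s\in S$ separately,
$r_s$ units of flow can be sent from $s$ to $S\setminus\{s\}$ within the capacities $x$ and $c$.
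The \emph{node-connectivity terminal backup problem (NTB)} is to minimize $a^\top x$ over feasible integer vectors.
Dropping integrality gives the \emph{fractional NTB (FNTB)}.
The case of FNTB without node-capacities is called \emph{FETB}.
Let $n:=|V|$, $m:=|E|$, and $k:=|S|$, and assume $n=O(m)$.
Let $U,A\ge1$ be upper bounds on the entries of $u$ and $a$, respectively, and let $L:=\log(nUA)$.

The uncapacitated integer problem is polynomially solvable,
by Anshelevich and Karagiozova~\cite{Anshelevich2011} for $r\equiv1$
and by Bern\'ath, Kobayashi, and Matsuoka~\cite{Bernath2015} for general $r$.
Fukunaga~\cite{Fukunaga2016} proved that FNTB is half-integral, and derived a $4/3$-approximation algorithm for NTB.
He also observed that FETB is a minimum-cost multiflow problem,
a variant of the one studied by Karzanov~\cite{Karzanov1994} and by Goldberg and Karzanov~\cite{Goldberg1997}.
Hirai~\cite{Hirai2015} solved FETB in $O(nL\cdot\MF(kn,km))$ time,
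where $\MF(n',m')$ is the time for a max-flow computation with $n'$ nodes and $m'$ edges.
For FNTB, Hirai and Ikeda~\cite[Theorem~1.1]{HI} obtained a half-integral optimal solution in
$O(mL\cdot\MF(kn,m+k^2n))$ time.
We know of no later improvement.
Their bound is $\Omega(m^2+k^2nm)$ even if $\MF$ is linear.
The bounds of general LP-solvers such as~\cite{Cohen2021},
applied to the flow formulation with $\Theta(km)$ variables, are also at least quadratic.

Our first contribution is a subquadratic algorithm.

\begin{theorem}
\label{thm:main}
There is a deterministic algorithm that finds a half-integral optimal solution of FNTB
by $O(\sqrt m\,L^3\log^4k)$ minimum-cost flow computations
in networks with $O(mL)$ arcs and integer data of $O(L)$ bits.
It runs in $m^{3/2+o(1)}L^{O(1)}$ time.
\end{theorem}

Suppose that $L=m^{o(1)}$, as is the case for polynomially bounded data.
Then Theorem~\ref{thm:main} improves the bound of~\cite{HI} by the factor $\sqrt m\,(1+k^2n/m)$,
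and the bound of~\cite{Hirai2015} for FETB by the factor $kn/\sqrt m$, both up to $m^{o(1)}$.
The price is a higher power of $L$.

Our second contribution is the structure theorem behind this algorithm.
We state it for hypergraphs, which treat edge- and node-capacities uniformly.
Let $(\Omega,H)$ be a hypergraph with weights $w\in\mathbb{Z}_+^H$ and a set $S\subseteq\Omega$ of $k\ge3$ terminals.
The elements of $\Omega$ are called \emph{points}.
For $X\subseteq\Omega$, let $\delta X$ be the set of hyperedges meeting both $X$ and $\Omega\setminus X$.
An \emph{$s$-cut} is a set $X\subseteq\Omega$ with $X\cap S=\{s\}$.
Let $\nu_s$ be the minimum of $w(\delta X)$ over all $s$-cuts.

\begin{theorem}
\label{thm:region}
For some $K=O(\log^2k\cdot\log(2+w(H)))$, there are $s$-cuts $Y_s$ $(s\in S)$
such that every point belongs to at most two of them and
\begin{equation}
\label{eq:region}
 w\bigl(\delta(X\cap Y_s)\setminus\delta X\bigr)\le K\bigl(w(\delta X)-\nu_s\bigr)
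\end{equation}
for every $s\in S$ and every $s$-cut $X$.
They can be found by $O(K)$ minimum-cost flow computations
in networks of size $O(|\Omega|+\sum_{h\in H}|h|)$ with integer data of magnitude $O(1+w(H))$.
\end{theorem}

We call the sets $Y_s$ \emph{regions}.
Note that the right-hand side of \eqref{eq:region} involves only the excess of $X$ over the minimum.

The algorithm uses regions as follows.
Given a feasible $x$, we compute regions for the weights $x$ and $c$,
and keep only the constraints of the $s$-cuts contained in $Y_s$.
At most two terminals are then relevant at any point, and this makes the relaxed LP a bidirected flow problem.
By \eqref{eq:region}, we stay feasible if we move a fraction $\Omega(1/K)$ of the way from $x$ to any relaxed solution $z\le2x$.
A logarithmic barrier on $x$ ensures that such steps suffice, and $\sqrt m\,L^{O(1)}$ of them lead to the optimum.

Section~\ref{sec:pre} collects notation and known facts.
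Section~\ref{sec:algo} presents the algorithm and proves Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:region}.
The latter is proved in Section~\ref{sec:region}.

\paragraph*{Related work.}

The algorithms of \cite{Goldberg1997,Hirai2015,HI,Karzanov1994} also solve a sequence of single-commodity flow problems.
Their networks are built from a dual solution, whereas ours are built from a primal one.
Our final rounding step follows the complementary slackness argument of Hirai and Ikeda~\cite{HI},
and uses their dual problem and their multiflow theorem.
The outer loop is a standard short-step path-following scheme in the manner of Renegar~\cite{Renegar1988}.
Its damped steps resemble iterative refinement~\cite{Adil2019}.

The closest precedent of Theorem~\ref{thm:region} is the fact that, in a connected graph,
a node lies in minimum isolating cuts of at most two terminals; see He, Huang, and Saranurak~\cite{He2024}.
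This concerns exactly minimum cuts only, and it fails in hypergraphs:
consider a single hyperedge on three terminals and one further point.
Our proof borrows the separation of terminals by binary digits from Li and Panigrahi~\cite{LiPanigrahi2020}.
Lemma~\ref{lem:fair} is inspired by the fair cuts of Li, Nanongkai, Panigrahi, and Saranurak~\cite{Fair2023},
and Lemma~\ref{lem:trim} by the trimming step of Saranurak and Wang~\cite{Saranurak2019}.

We do not know whether FNTB can be solved in almost-linear time.
The complexity of the integer problem NTB is not addressed here.

\section{Preliminaries}
\label{sec:pre}

\subsection{Notation}

We write $t^+:=\max\{t,0\}$ and $w(F):=\sum_{h\in F}w_h$, and $\chi_\alpha$ denotes a unit vector.
Hypergraphs may have parallel hyperedges.
Let $H[X]$ be the set of hyperedges contained in $X$.
The function $X\mapsto w(\delta X)$ is submodular.
For $X,D\subseteq\Omega$ we have
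\begin{equation}
\label{eq:diff}
 \delta(X\setminus D)\subseteq(\delta X\setminus H[D])\cup(\delta D\cap H[X]).
\end{equation}
Indeed, a hyperedge in $\delta(X\setminus D)$ meets $X\setminus D$, and it either leaves $X$ or lies in $X$ and meets $D$.

\subsection{Bidirected Flow}

A minimum-cost flow in a network with $m'$ arcs, integer supplies and capacities of magnitude at most $U'\ge2$,
and integer costs of magnitude at most $C'\ge2$
can be computed deterministically in $(m')^{1+o(1)}\log U'\log C'$ time~\cite{Brand2023}.
Optimal node-potentials are distances in the residual network.
They can be read off from one more minimum-cost flow, which sends a unit from a new source to every node.

A \emph{bidirected flow problem} is an LP $\min\{d^\top\xi\mid M\xi=b,\ 0\le\xi\le\bar\xi\}$ with integer data
in which each column of $M$ has one or two nonzero entries, each equal to $\pm1$.
The following is standard; cf.~\cite{Hochbaum1993}.

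\begin{lemma}
\label{lem:bidirected}
For a feasible bidirected flow problem, a half-integral optimal solution and optimal multipliers for the equations
can be found by $O(1)$ minimum-cost flow computations of linear size.
\end{lemma}

\begin{proof}
For each row $j$, create nodes $j^+,j^-$ with supplies $b_j,-b_j$.
Add a node $o=o^+=o^-$ with supply $0$,
and regard a column with one nonzero entry as having a second entry $+1$ in row $o$.
For a variable with sign $\sigma$ in row $j$ and sign $\sigma'$ in row $l$,
create the arcs $j^{\sigma}\to l^{-\sigma'}$ and $l^{\sigma'}\to j^{-\sigma}$, both with its cost and capacity.
Copying a solution onto both arcs gives a flow of twice the cost.
Averaging a flow over the two arcs gives a solution of half the cost.
Hence an integral optimal flow gives a half-integral optimal solution.
If $p$ is an optimal node-potential, then by symmetry so is $j^\sigma\mapsto-p(j^{-\sigma})$.
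The average of the two gives the multipliers $(p(j^+)-p(j^-))/2$.
\end{proof}

\subsection{Fractional NTB}

We turn the network into a hypergraph $(\Omega,H)$.
The points are the terminals and the \emph{ports} $(i,e)$, where $i\in V\setminus S$ and $e$ is an edge at $i$.
The hyperedges are indexed by $H:=E\cup(V\setminus S)$, and we keep calling them edges and nodes.
An edge $e=ij$ consists of two points: its end at $i$ is $i$ if $i\in S$ and $(i,e)$ otherwise, and likewise at $j$.
A node $i$ consists of all the ports $(i,e)$.
Whenever a vector $x\in\mathbb{R}^E$ is evaluated on $H$, it is extended by $x_i:=c_i$.
By the max-flow min-cut theorem, the feasible set of FNTB is
\[
 \mathcal{P}:=\{x\in\mathbb{R}^E\mid 0\le x\le u,\ \ x(\delta X)\ge r_s\ \text{for every $s\in S$ and every $s$-cut $X$}\}.
\]
As in \cite{HI}, we assume that the instance is feasible, that is, $u\in\mathcal{P}$.
The vertices of $\mathcal{P}$ are half-integral~\cite[Corollary~3.3]{Fukunaga2016}; see also \cite[Section~2.3]{HI}.
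In particular the optimal value $\OPT$ is a half-integer.

An \emph{$S$-path} is a path in $(V,E)$ that joins two distinct terminals and contains no other terminal.
We view it as a sequence of points in which consecutive points are joined alternately by edges and nodes.
The next lemma is the min-max theorem for separately-capacitated multiflows, applied to the capacities $2x$ and $2c$.

\begin{lemma}[{\cite[Theorem~1.2 and its proof]{HI}}]
\label{lem:multiflow}
For every half-integral $x\in\mathcal{P}$, there is a family of $S$-paths $P$ with weights $\lambda(P)>0$ as follows.
The paths through an edge $e$ have total weight at most $x_e$.
For each $s\in S$, the paths with end $s$ have total weight at least $r_s$,
and those among them that pass through a node $i$ have total weight at most $c_i$.
\end{lemma}

\subsection{Reduction}

We delete edges of capacity zero and then isolated nonterminal nodes.
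We replace $c_i$ by $\min\{c_i,mU\}$, which does not change $\mathcal{P}$ since $r_s\le mU$.
As in \cite{Goldberg1997,HI}, we make the costs positive by a perturbation, namely $a'_e:=(2mU+1)a_e+1$.
If $x'$ and $x$ are half-integral optimal solutions for $a'$ and $a$, respectively,
then $(2mU+1)\,a^\top(x'-x)\le x(E)\le mU$.
Thus $a^\top(x'-x)<1/2$, and $x'$ is optimal for $a$.
The perturbation changes $L$ by a constant factor.
From now on we assume $u\ge1$, $a\ge1$, and $c\le mU$.

\section{Algorithm}
\label{sec:algo}

We define the relaxation given by regions in Section~\ref{subsec:relax}, and solve it in Section~\ref{subsec:solve}.
In Section~\ref{subsec:path} we follow a central path until the relaxation has the optimal value $\OPT$.
This yields an optimal dual solution, from which Section~\ref{subsec:round} recovers a half-integral primal one.

\subsection{Relaxation by Regions}
\label{subsec:relax}

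For regions $Y_s$ $(s\in S)$, let
\[
 \mathcal{R}:=\{z\in\mathbb{R}^E\mid 0\le z\le u,\ \ z(\delta X)\ge r_s\ \text{for every $s\in S$ and every $s$-cut $X\subseteq Y_s$}\}.
\]
Clearly $\mathcal{P}\subseteq\mathcal{R}$. The following is a partial converse.

\begin{lemma}
\label{lem:mix}
Let $x\in\mathcal{P}$, and suppose that the regions satisfy \eqref{eq:region} for $w=x$.
Let $\rho\ge1$ and $\epsilon:=1/(\rho K)$.
Then $(x+\epsilon z)/(1+\epsilon)\in\mathcal{P}$ for every $z\in\mathcal{R}$ with $z\le\rho x$.
\end{lemma}

\begin{proof}
Since $\rho\ge1$, the inequality $z\le\rho x$ holds on nodes as well.
For an $s$-cut $X$, \eqref{eq:region} and $\nu_s\ge r_s$ give
\[
 z(\delta X)\ge z(\delta(X\cap Y_s))-z\bigl(\delta(X\cap Y_s)\setminus\delta X\bigr)
 \ge r_s-\rho K\bigl(x(\delta X)-r_s\bigr).
\]
Hence $x(\delta X)+\epsilon z(\delta X)\ge(1+\epsilon)r_s$.
\end{proof}

\subsection{Solving the Relaxation}
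\label{subsec:solve}

A \emph{label} is a terminal or one of two dummy symbols $*,\circ$.
Give each point $v$ a list $\Lambda(v)$ of exactly two labels,
such that $\Lambda(v)\cap S=\{s\mid v\in Y_s\}$ and $\Lambda(s)=\{s,*\}$ for $s\in S$.
We introduce a variable $\varphi_h(v,\alpha)\ge0$ for each $h\in H$, $v\in h$, and $\alpha\in\Lambda(v)$.
It represents flow with label $\alpha$ that enters $h$ at $v$.
Write $\varphi(v,\alpha):=\sum_{h\ni v}\varphi_h(v,\alpha)$, and consider the following conditions.

\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(B\arabic{enumi})}}
\item For each port $v$ with $\Lambda(v)=\{\alpha,\beta\}$, it holds that $\varphi(v,\alpha)=\varphi(v,\beta)$.
 For each $s\in S$, it holds that $\varphi(s,s)-\varphi(s,*)\ge r_s$.
\item For each edge $e=\{v,v'\}$, there are variables $\psi_e(\alpha,\beta)\ge0$,
 indexed by $\alpha\in\Lambda(v)$ and $\beta\in\Lambda(v')$ with $\alpha\ne\beta$, such that
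 \[
  \varphi_e(v,\alpha)=\sum_\beta\psi_e(\alpha,\beta)\le u_e,\qquad
  \varphi_e(v',\beta)=\sum_\alpha\psi_e(\alpha,\beta)\le u_e.
 \]
\item For each node $i$, the vector $f_i:=\sum_{v\in i}\sum_{\alpha\in\Lambda(v)}\varphi_i(v,\alpha)\chi_\alpha$
 has all entries at most $c_i$,
 and is a nonnegative combination of vectors $\chi_\alpha+\chi_\beta$ with $\alpha\ne\beta$.
\end{enumerate}
Let $|\psi_e|$ be the sum of the entries of $\psi_e$.
Let BF denote the problem of minimizing $\sum_ea_e|\psi_e|$ subject to (B1--3).
The \emph{support} of a solution is the vector $z$ given by $z_e:=\min\{u_e,|\psi_e|\}$.
Note that $\varphi_e(v,\alpha)\le z_e$.

BF is a bidirected flow problem of linear size.
To see this, number the labels occurring at a node $i$ as $1,\dots,d$.
Express the last part of (B3) with new nonnegative variables by
\[
 f_i(j)=f^{\mathrm{in}}_j+f^{\mathrm{out}}_j,\qquad
 g'_j=g_{j-1}-f^{\mathrm{out}}_j,\qquad g_j=g'_j+f^{\mathrm{in}}_j\qquad(j=1,\dots,d),
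\]
where $g_0=g_d=0$.
These equations describe a flow along a path in which an amount put in at $j$ is taken out at some $j'>j$.
So they are solvable exactly when $f_i$ is a combination of the required kind.
After adding slack variables to (B1), every variable is bounded and occurs in at most two equations, with coefficients $\pm1$.

A \emph{potential} is a family $y=(y^s)_{s\in S}$ of functions $y^s:\Omega\to\mathbb{R}_+$
such that at most one of them is positive at any point, and $y^s(t)=0$ for $t\in S\setminus\{s\}$.
Let $\osc_h(y^s):=\max_{v\in h}y^s(v)-\min_{v\in h}y^s(v)$ and $\ell_h:=\sum_{s\in S}\osc_h(y^s)$, and define
\[
 \val(y):=\sum_{s\in S}r_sy^s(s)-\sum_{i\in V\setminus S}c_i\ell_i-\sum_{e\in E}u_e(\ell_e-a_e)^+.
\]
This is the dual objective of \cite{HI}, written in terms of points.
For $0\le z\le u$ we have
\begin{equation}
\label{eq:weak}
 \sum_{h\in H}z_h\ell_h\le a^\top z+\sum_{i\in V\setminus S}c_i\ell_i+\sum_{e\in E}u_e(\ell_e-a_e)^+.
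\end{equation}

\begin{proposition}
\label{prop:bf}
\leavevmode
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}
\item The support of every feasible solution of BF belongs to $\mathcal{R}$.
\item The optimal value of BF equals $\min_{z\in\mathcal{R}}a^\top z$.
 Optimal multipliers for (B1) yield a potential $y$ for which $\val(y)$ equals this value.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $z$ be the support, and let $X\subseteq Y_s$ be an $s$-cut.
Each $v\in X$ has a list $\{s,\beta_v\}$ with $\beta_v\ne s$. Summing (B1) over $X$ gives
\[
 r_s\le\sum_{h\in H}\ \sum_{v\in h\cap X}\bigl(\varphi_h(v,s)-\varphi_h(v,\beta_v)\bigr).
\]
If $h\subseteq X$, the inner sum is the amount entering $h$ with label $s$ minus the amount entering with all other labels.
It is nonpositive by (B2) and (B3).
If $h\in\delta X$, the inner sum is at most $z_h$.
Thus $r_s\le z(\delta X)$.

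(2) By (1), the optimal value of BF is at least $\min_{z\in\mathcal{R}}a^\top z$.
For the converse, write the multipliers for (B1) as numbers $\pi(v,\alpha)$,
where $\pi(v,\alpha)=-\pi(v,\beta)$ if $\Lambda(v)=\{\alpha,\beta\}$, and $\pi(s,s)\ge0$.
By LP duality, the optimal value of BF (which is $+\infty$ if BF is infeasible) is the supremum of
\[
 \mathcal{L}(\pi):=\sum_sr_s\pi(s,s)+\min_{\text{(B2), (B3)}}
 \Bigl(\sum_ea_e|\psi_e|-\sum_{h,v,\alpha}\pi(v,\alpha)\varphi_h(v,\alpha)\Bigr).
\]
Fix $\pi$. For each label $\alpha$, let $y^\alpha(v):=\pi(v,\alpha)^+$ if $\alpha\in\Lambda(v)$, and $y^\alpha(v):=0$ otherwise.
Then $y=(y^s)_{s\in S}$ is a potential.
It suffices to show $\mathcal{L}(\pi)\le\val(y)\le a^\top z$ for all $z\in\mathcal{R}$.

\begin{claim}
If $\ell_h>0$, there is a set $J_h$ of at least two pairs $(v,\alpha)$ with $v\in h$ and $\alpha\in\Lambda(v)$,
having distinct points and distinct labels, such that $\sum_{(v,\alpha)\in J_h}\pi(v,\alpha)\ge\ell_h$.
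\end{claim}

\begin{proof}
Suppose that $y^\alpha$ is positive somewhere on $h$ for at least two labels $\alpha$.
Then pair each such $\alpha$ with a maximizer of $y^\alpha$ on $h$.
Otherwise there is only one such label, and it is a terminal $s$.
Let $v$ and $v'$ be a maximizer and a minimizer of $y^s$ on $h$, and take $\beta\in\Lambda(v')\setminus\{s\}$.
Then $\pi(v',\beta)=-y^s(v')$. This is clear if $y^s(v')>0$, and otherwise both multipliers at $v'$ vanish.
So $J_h:=\{(v,s),(v',\beta)\}$ is as required.
\end{proof}

For each node $i$ with $\ell_i>0$, set $\varphi_i:=c_i$ on $J_i$.
For each edge $e$ with $\ell_e>a_e$, set $\varphi_e:=u_e$ on the two pairs of $J_e$,
and set the corresponding entry of $\psi_e$ to $u_e$.
Set all other entries to zero.
This satisfies (B2) and (B3), since for $|I|\ge2$ the vector $\sum_{\alpha\in I}\chi_\alpha$
is a multiple of the sum of $\chi_\alpha+\chi_\beta$ over all pairs in $I$.
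Hence $\mathcal{L}(\pi)\le\val(y)$.

Let $z\in\mathcal{R}$.
For $0\le t<y^s(s)$, the set $X_t:=\{v\mid y^s(v)>t\}$ is an $s$-cut contained in $Y_s$.
Therefore $\sum_hz_h\osc_h(y^s)=\int_0^\infty z(\delta X_t)\,dt\ge r_sy^s(s)$.
Summing over $s$ and using \eqref{eq:weak}, we obtain $\val(y)\le a^\top z$.
\end{proof}

The proof remains valid if the hypergraph has parallel edges and if some costs are zero.

\begin{corollary}
\label{cor:convex}
Let $\bar u\in\mathcal{R}$, and let $Q(z)=\sum_eQ_e(z_e)$,
where the $Q_e$ are rational convex piecewise-linear functions on $[0,\bar u_e]$ with $m'$ pieces in total.
A minimizer of $Q$ over $\{z\in\mathcal{R}\mid z\le\bar u\}$
can be found by $O(1)$ minimum-cost flow computations of size $O(m')$.
\end{corollary}

\begin{proof}
Replace each edge by parallel copies, one for each piece,
with the length of the piece as capacity and its slope as cost.
The cut constraints depend only on the sum over the copies, so by convexity the problem is unchanged.
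Increasing a variable never violates a cut constraint.
Hence a copy of negative cost can be given cost zero, and raised to its capacity afterwards.
Scale the data to integers, and apply Lemma~\ref{lem:bidirected} and Proposition~\ref{prop:bf}.
\end{proof}

\subsection{Path-Following Algorithm}
\label{subsec:path}

For $\tau>0$ and a positive vector $x\in\mathbb{R}^E$, let
\[
 \Phi_\tau(x):=\tau a^\top x-\sum_{e\in E}\ln x_e.
\]
The cut constraints do not enter the barrier.
Let $x^\tau$ be the minimizer of $\Phi_\tau$ over $\mathcal{P}$, and let $\Delta_\tau(x):=\Phi_\tau(x)-\Phi_\tau(x^\tau)$.
With $\omega(t):=t-\ln(1+t)\ge0$, we have
\begin{equation}
\label{eq:taylor}
 \Phi_\tau(z)-\Phi_\tau(x)=\nabla\Phi_\tau(x)^\top(z-x)+\sum_e\omega(z_e/x_e-1).
\end{equation}
Applying this at $x^\tau$ and using its optimality, we obtain
\begin{equation}
\label{eq:prox}
 \Delta_\tau(x)\ge\sum_e\omega(x_e/x^\tau_e-1)\qquad(x\in\mathcal{P}).
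\end{equation}
We use the bounds $\omega(t)\ge t^2/4$ for $-1<t\le1$ and $\omega(t)\le t^2$ for $|t|\le1/2$.

The algorithm keeps $\tau$ and all $x_e$ positive multiples of $1/N$.
Here $N$ is a power of two, and $K\ge12$ is an integer for which Theorem~\ref{thm:region} holds
whenever all weights are at most $NmU$. We require
\[
 N\ge200K^2m^2UA.
\]
Since $K$ grows only logarithmically in $N$, we can take $\log N=O(L)$ and $K=O(L\log^2k)$.
Let $\theta:=1/(2K+1)$.

Let $q$ be the piecewise-linear interpolation of $t^2$ on $[-1,1]$
with breakpoints $0$ and $\pm2^{-j}$ $(0\le j\le\log_2N)$.
It is convex, has $O(L)$ pieces, and satisfies $t^2\le q(t)\le2t^2+N^{-2}$.
Given $x$ and $\tau$, define
\[
 Q(z):=\nabla\Phi_\tau(x)^\top(z-x)+\frac18\sum_eq(z_e/x_e-1)\qquad(0\le z\le2x).
\]
One step of the algorithm is the procedure \textsc{Center} (Algorithm~\ref{algo:center}).

\begin{algorithm}[t]
\caption{\textsc{Center}$(x,\tau)$}
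\label{algo:center}
\begin{enumerate}
\item Compute regions for the weights $Nx$ by Theorem~\ref{thm:region}. Let $\mathcal{R}$ be their relaxation.
\item Find $z$ that minimizes $Q$ over $\{z\in\mathcal{R}\mid z\le2x\}$ up to an additive error $mU/N$.
\item Round each entry of $x+\theta(z-x)$ up to a multiple of $1/N$, and return the result.
\end{enumerate}
\end{algorithm}

For Step~2, round the slopes of $Q$ down to multiples of $1/N$, keeping $Q(0)$ fixed.
This preserves convexity and lowers the values by at most $mU/N$.
Then apply Corollary~\ref{cor:convex} with $\bar u:=\min\{u,2x\}$.
The breakpoints are multiples of $1/N^2$ and the slopes have magnitude $O(\tau A+N)$,
so the scaled data have $O(L)$ bits when $\tau\le10m$.

\begin{lemma}
\label{lem:center}
Suppose that $x\in\mathcal{P}$, $\Delta_\tau(x)\le1/6$, and $\tau\le10m$.
Then the output $x'$ of \textsc{Center} belongs to $\mathcal{P}$ and satisfies
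$\Delta_\tau(x')\le(1-\theta)\Delta_\tau(x)+\theta/(4K)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mix} with $\rho=2$, the vector $\tilde x:=x+\theta(z-x)$ is in $\mathcal{P}$.
Since $u$ is integral, $\tilde x\le x'\le u$, and so $x'\in\mathcal{P}$.

We have $\omega(t)>1/6$ for $t\le-1/2$. Thus \eqref{eq:prox} gives $x^\tau\le2x$,
and $x^\tau\in\mathcal{P}\subseteq\mathcal{R}$ is a candidate in Step~2.
By \eqref{eq:taylor} and $q(t)/8\le\omega(t)+N^{-2}$, we have $Q(x^\tau)\le-\Delta_\tau(x)+m/N^2$.
Hence $Q(z)\le-\Delta_\tau(x)+2mU/N$.
Put $t_e:=z_e/x_e-1\in[-1,1]$. Since $\theta\le1/8$, \eqref{eq:taylor} gives
\[
 \Phi_\tau(\tilde x)-\Phi_\tau(x)\le\theta\,\nabla\Phi_\tau(x)^\top(z-x)+\theta^2\sum_et_e^2\le\theta Q(z).
\]
Rounding up increases $\Phi_\tau$ by at most $\tau mA/N$.
Therefore $\Delta_\tau(x')\le(1-\theta)\Delta_\tau(x)+12m^2UA/N$.
The last term is at most $1/(12K^2)\le\theta/(4K)$.
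\end{proof}

\begin{lemma}
\label{lem:update}
Let $0\le\gamma\le1$ and $\tau':=(1+\gamma)\tau$.
Then $\Delta_{\tau'}(x)\le3\Delta_\tau(x)+m\gamma^2$ for every positive $x\in\mathcal{P}$.
\end{lemma}

\begin{proof}
Put $\xi_e:=x_e/x^\tau_e-1$ and $\zeta_e:=x^{\tau'}_e/x^\tau_e-1$.
From $\Phi_{\tau'}(x)=(1+\gamma)\Phi_\tau(x)+\gamma\sum_e\ln x_e$ and \eqref{eq:prox} for $x^{\tau'}$, we obtain
\[
 \Delta_{\tau'}(x)\le(1+\gamma)\Delta_\tau(x)+\sum_e\gamma\ln(1+\xi_e)
 +\sum_e\bigl(\ln(1+\zeta_e)-(1+\gamma)\zeta_e\bigr).
\]
Maximizing over $\xi$ and $\zeta$ shows
\begin{align*}
 \gamma\ln(1+\xi)-\omega(\xi)&\le(1+\gamma)\ln(1+\gamma)-\gamma\le\gamma^2/2,\\
 \ln(1+\zeta)-(1+\gamma)\zeta&\le\gamma-\ln(1+\gamma)\le\gamma^2/2.
\end{align*}
The statement follows, since $\sum_e\omega(\xi_e)\le\Delta_\tau(x)$ by \eqref{eq:prox}.
\end{proof}

The algorithm \textsc{Follow} (Algorithm~\ref{algo:follow}) alternates between centering and increasing $\tau$.

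\begin{algorithm}[t]
\caption{\textsc{Follow}}
\label{algo:follow}
\begin{enumerate}
\setcounter{enumi}{-1}
\item Let $x\leftarrow u$, and let $\tau$ be $1/(6mUA)$ rounded down to a multiple of $1/N$.
\item While $\tau\le4(m+1)$, do the following. Repeat $x\leftarrow\textsc{Center}(x,\tau)$ exactly $3/\theta$ times.
 Then multiply $\tau$ by $1+1/\lceil5\sqrt m\,\rceil$, and round it down to a multiple of $1/N$.
\item Repeat $x\leftarrow\textsc{Center}(x,\tau)$ exactly $\lceil(\ln K)/\theta\rceil$ times.
\item Compute regions for the weights $Nx$. Solve BF for these regions with the costs $a$ and the capacities $u$,
 and output the potential $y$ of Proposition~\ref{prop:bf}.
\end{enumerate}
\end{algorithm}

\begin{proposition}
\label{prop:follow}
\textsc{Follow} calls \textsc{Center} $O(\sqrt m\,LK)$ times, and outputs a potential $y$ with $\val(y)=\OPT$.
\end{proposition}

\begin{proof}
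Initially $\Delta_\tau(u)\le\tau a^\top u\le1/6$, since $u$ maximizes $\sum_e\ln x_e$ over $\mathcal{P}$.
Throughout the algorithm, $\tau\le\frac{24}{5}(m+1)\le10m$.
By Lemma~\ref{lem:center}, calls of \textsc{Center} preserve $\Delta_\tau(x)\le1/6$,
and $j$ successive calls give $\Delta_\tau(x)\le\exp(-\theta j)/6+1/(4K)$.
For $j=3/\theta$ this is at most $1/24$.
By Lemma~\ref{lem:update}, we have $\Delta_\tau(x)\le3/24+1/25\le1/6$ after the increase of $\tau$.
Hence Step~2 ends with
\[
 x\in\mathcal{P},\qquad\tau>4(m+1),\qquad\Delta_\tau(x)\le1/(2K).
\]
By the choice of $N$, we start with $\tau\ge1/(12mUA)$,
and each iteration of Step~1 multiplies $\tau$ by at least $1+1/(12\sqrt m)$.
So there are $O(\sqrt m\,L)$ iterations, which gives the number of calls.

Let $\mathcal{R}$ be the relaxation in Step~3, and let $z$ minimize $a^\top z$ over $\mathcal{R}$.
By Proposition~\ref{prop:bf} and Lemma~\ref{lem:bidirected}, $\val(y)=a^\top z$, and this number is a half-integer.
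Let $\rho:=\max\{1,\max_ez_e/x_e\}$ and $\epsilon:=1/(\rho K)$.
By Lemma~\ref{lem:mix}, $x':=(x+\epsilon z)/(1+\epsilon)$ is in $\mathcal{P}$. Thus
\[
 -\frac1{2K}\le\Phi_\tau(x')-\Phi_\tau(x)
 =\frac{\epsilon\tau}{1+\epsilon}\,a^\top(z-x)+m\ln(1+\epsilon)-\sum_e\ln\Bigl(1+\frac{\epsilon z_e}{x_e}\Bigr).
\]
The last sum is at least $1/(2K)-\epsilon$.
Indeed, its terms are nonnegative; if $\rho>1$ then one of them is $\ln(1+1/K)\ge1/(2K)$,
and if $\rho=1$ then $1/(2K)-\epsilon<0$.
It follows that $a^\top(x-z)\le(1+\epsilon)(m+1)/\tau<1/2$.
Consequently $\OPT-1/2<a^\top z\le\OPT$.
Since $a^\top z$ and $\OPT$ are half-integers, they are equal.
\end{proof}

\subsection{Finding a Half-Integral Solution}
\label{subsec:round}

Let $y$ be a potential with $\val(y)=\OPT$.
Call a point $v$ \emph{neutral} if $y^s(v)=0$ for all $s$.
We give each point a \emph{color} $\sigma(v)\in S$ as follows.
A terminal $s$ has color $s$, and so does every point with $y^s(v)>0$.
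A neutral port takes the color of the other end of its edge if that end is not neutral, and an arbitrary color otherwise.
A hyperedge is \emph{mixed} if it contains points of different colors.

Let BF$_\sigma$ be the problem BF for the lists $\Lambda(v):=\{\sigma(v),*\}$,
with the additional constraints $\varphi_h(v,*)=0$ for all mixed $h$ and all $v\in h$.
It is again a bidirected flow problem of size $O(m)$.

\begin{lemma}
\label{lem:round}
\leavevmode
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}
\item The support of every feasible solution of BF$_\sigma$ belongs to $\mathcal{P}$.
\item BF$_\sigma$ has a feasible solution of cost at most $\OPT$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $z$ be the support.
Regard $\varphi_h(v,\sigma(v))$ as flow from $v$ to $h$, and $\varphi_h(v,*)$ as flow from $h$ to $v$.
By (B1--3), flow is conserved at ports and unmixed hyperedges, and each terminal $s$ has net outflow at least $r_s$.
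Mixed hyperedges have no outflow.
Cancel all cycles. Afterwards an unmixed edge is entered from one end only,
so every unmixed hyperedge $h$ carries at most $z_h$.

The flow decomposes into paths, each running from a terminal $s$ through points of color $s$ to a mixed hyperedge.
At a mixed hyperedge $h$, at most $z_h$ arrives from any one terminal.
By (B2) and (B3), the arriving paths can be joined in pairs that start at distinct terminals.
Among the joined paths, those with end $s$ have total weight at least $r_s$,
and they put weight at most $z_h$ on every hyperedge $h$.
Hence $z(\delta X)\ge r_s$ for every $s$-cut $X$.

(2) Take a half-integral optimal solution $x$ of FNTB and the paths of Lemma~\ref{lem:multiflow}.
On a path $P$ with end $s$, the function $y^s$ goes from $y^s(s)$ to $0$. Therefore
\[
 \sum_sr_sy^s(s)\le\sum_s\ \sum_{P\text{ with end }s}\lambda(P)\sum_{h\in P}\osc_h(y^s)\le\sum_hx_h\ell_h.
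\]
Since $\val(y)=a^\top x$, both inequalities are tight, and so is \eqref{eq:weak} for $x$.
Let $P$ be one of the paths, with ends $s$ and $t$. The three equalities give, respectively:
\begin{itemize}
\item[(i)] When $P$ is traversed from $s$, the function $y^s$ drops by exactly $\osc_h(y^s)$ on each hyperedge $h$.
 The same holds for $t$.
\item[(ii)] Each edge $e$ of $P$ has $\osc_e(y^{s'})=0$ for all $s'\ne s,t$,
 since otherwise the paths with end $s'$ would saturate $e$.
\item[(iii)] Each edge $e$ of $P$ has $\ell_e\ge a_e>0$.
\end{itemize}

We show that $P$ has exactly one mixed hyperedge. It has at least one, as $s\ne t$.
Every point $v$ of $P$ is an end of an edge $e$ of $P$.
If $y^{s'}(v)>0$ for some $s'\ne s,t$, then (ii) gives $\ell_e=0$, contradicting (iii).
So by (i), the points of $P$ form three consecutive blocks, possibly empty:
points with $y^s>0$, neutral points, and points with $y^t>0$.
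A hyperedge joining two points of the first block is unmixed, because by (i) the minimum of $y^s$ on it is positive.
The same holds for the last block.
If the neutral block is empty, only one hyperedge remains.
Otherwise, by (iii), the neutral block is a single terminal, or it consists of one or two ports of one node.
In the former case, only the edge at that terminal remains.
In the latter case, the edges at these ports are unmixed by the definition of $\sigma$, and only the node remains.

Now we build a solution.
Let $P$ pass through $h$ by the points $v,v'$.
If $h$ is mixed, add $\lambda(P)$ to $\varphi_h(v,\sigma(v))$ and $\varphi_h(v',\sigma(v'))$.
If $h$ is unmixed, its color is an end $s$ of $P$.
Letting $v$ be the point nearer to $s$, add $\lambda(P)$ to $\varphi_h(v,s)$ and $\varphi_h(v',*)$.
If $h$ is an edge, also add $\lambda(P)$ to the corresponding entry of $\psi_h$.
Each port of $P$ receives $\lambda(P)$ once for each of its two labels, so (B1) holds.
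The bounds in (B2) and (B3) follow from Lemma~\ref{lem:multiflow};
for the label $*$, note that all paths through an unmixed node of color $s$ have end $s$.
Finally $|\psi_e|\le x_e$, so the cost is at most $\OPT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run \textsc{Follow}, and find a half-integral optimal solution of BF$_\sigma$ by Lemma~\ref{lem:bidirected}.
Its support is half-integral.
By Proposition~\ref{prop:follow} and Lemma~\ref{lem:round}, the support is feasible and has cost at most $\OPT$.

Each call of \textsc{Center} makes $O(K)$ minimum-cost flow computations of size $O(m)$, and $O(1)$ of size $O(mL)$.
The total number is $O(\sqrt m\,LK^2)=O(\sqrt m\,L^3\log^4k)$.
All numbers have $O(L)$ bits, and the number of other arithmetic operations is nearly linear in the total size of the networks.
The time bound follows from~\cite{Brand2023}.
\end{proof}

\section{Construction of Regions}
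\label{sec:region}

In this section, we prove Theorem~\ref{thm:region} for an arbitrary weighted hypergraph.
For a nonempty proper subset $T$ of $S$, a \emph{$T$-cut} is a set $X\subseteq\Omega$ with $X\cap S=T$.
Let $\nu_T$ be the minimum of $w(\delta X)$ over all $T$-cuts, and let $\slack(X):=w(\delta X)-\nu_{X\cap S}$.
We say that $D\subseteq\Omega\setminus S$ is \emph{$\kappa$-removable for $T$} if
\[
 w(\delta D\cap H[X])\le\kappa\cdot\slack(X)\qquad\text{for every $T$-cut $X$.}
\]
We shall obtain $Y_s$ by deleting a set that is removable for $\{s\}$.
The main task is to cover $\Omega\setminus S$ by removable sets when the terminals are grouped into three classes.

\subsection{Removable Sets}

\begin{lemma}
\label{lem:removable}
\leavevmode
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}
\item The union of a $\kappa$-removable set and a $\kappa'$-removable set for $T$ is $(\kappa+\kappa')$-removable for $T$.
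\item A set that is $\kappa$-removable for $T$ is $\kappa$-removable for $\{s\}$ for every $s\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from $\delta(D\cup D')\subseteq\delta D\cup\delta D'$.
For (2), let $X$ be an $s$-cut and $Z$ a minimum $T$-cut.
Then $X\cap Z$ is an $s$-cut and $X\cup Z$ is a $T$-cut.
Submodularity gives $\slack(X\cup Z)\le\slack(X)$, and clearly $H[X]\subseteq H[X\cup Z]$.
\end{proof}

Fix $\eta:=1/50$.
The next two lemmas extract a removable subset from a given set $W\subseteq\Omega\setminus S$.
The first finds a nearly saturated cut beyond which the hyperedges inside $W$ have spare capacity.

\begin{lemma}
\label{lem:fair}
By $O(1)$ minimum-cost flow computations, we can find a $T$-cut $C$ such that
\begin{align}
\label{eq:fair1}\slack(C)&\le\eta\,w(\delta C\cap H[W]),\\
\label{eq:fair2}\slack(X)&\ge\eta\,w(\delta X\cap H[W\setminus C])\qquad\text{for every $T$-cut $X$.}
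\end{align}
\end{lemma}

\begin{proof}
We use Lawler's network~\cite{Lawler1973}.
Each hyperedge $h$ becomes an arc $h^-\to h^+$ of capacity $w_h$,
together with uncapacitated arcs $v\to h^-$ and $h^+\to v$ for $v\in h$.
Contract $T$ to a source and $S\setminus T$ to a sink. The maximum flow-value is $\nu_T$.
For $h\in H[W]$, split the arc $h^-\to h^+$ into two parallel arcs of capacities $(1-\eta)w_h$ and $\eta w_h$,
and give the second one cost $1$. All other arcs have cost $0$.

Compute a maximum flow of minimum cost, and let $g_h$ be its value from $h^-$ to $h^+$.
Compute also an optimal node-potential $p$ that vanishes at the sink.
Thus $p(\text{tail})-p(\text{head})$ is at most the cost on every unsaturated arc,
and at least the cost on every arc carrying flow.
Let $\hat C$ consist of the nodes with $p>0$ and the nodes reachable from the source in the residual network.
It contains the source but not the sink.
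No flow enters $\hat C$, and every arc of cost $0$ leaving $\hat C$ is saturated.
In particular, no uncapacitated arc leaves $\hat C$.

Let $C$ be the set of points in $\hat C$.
For $h\in\delta C$ we have $h^-\in\hat C$ and $h^+\notin\hat C$. Therefore
\[
 \nu_T\ge\sum_{h\in\delta C}g_h\ge w(\delta C)-\eta\,w(\delta C\cap H[W]),
\]
which is \eqref{eq:fair1}.

Suppose that $h\in H[W]$ has $g_h>(1-\eta)w_h$, so that its arc of cost $1$ carries flow.
Decompose the flow into paths and cycles.
By optimality no cycle has positive cost, so this arc lies on a path to the sink.
The point preceding $h^-$ on this path has $p\ge1$, and hence $h$ meets $C$.
Consequently $g_h\le(1-\eta)w_h$ for all $h\in H[W\setminus C]$.
Since $\nu_T\le\sum_{h\in\delta X}g_h$ for every $T$-cut $X$, we obtain \eqref{eq:fair2}.
\end{proof}

\begin{lemma}
\label{lem:trim}
Let $C$ be as in Lemma~\ref{lem:fair}, and let $F:=\delta(W\setminus C)$.
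Let $Z$ minimize
\[
 w(\delta Z)-\eta\,w(F\cap H[Z])
\]
over all $T$-cuts $Z\supseteq C$. Then $W\setminus Z$ is $(1/\eta)$-removable for $T$.
Such a $Z$ can be found by one max-flow computation.
\end{lemma}

\begin{proof}
In Lawler's network, contract $C$ into the source,
and add an arc of capacity $\eta w_h$ from the source to $h^+$ for each $h\in F$.
The cheapest cut whose source side has the point set $Z$ has capacity $w(\delta Z)+\eta\,w(F\setminus H[Z])$.
This proves the last statement.

Let $X$ be a $T$-cut.
By submodularity, \eqref{eq:fair2}, and the comparison of $Z$ with $X\cup Z$, we have
\begin{align*}
 \slack(X)&\ge\slack(X\cap Z)+w(\delta(X\cup Z))-w(\delta Z)\\
 &\ge\eta\,w\bigl(\delta(X\cap Z)\cap H[W\setminus C]\bigr)+\eta\,w\bigl((F\cap H[X\cup Z])\setminus H[Z]\bigr).
\end{align*}
It remains to see that every $h\in\delta(W\setminus Z)\cap H[X]$ is counted in the last line.
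Such an $h$ meets $W\setminus Z\subseteq W\setminus C$, and in particular $h\notin H[Z]$.
If $h\in F$, it is counted in the second term.
Otherwise $h\subseteq W\setminus C$. Then $h$ meets $Z$, since it is not contained in $W\setminus Z$.
As $h\subseteq X$, we get $h\in\delta(X\cap Z)$, and $h$ is counted in the first term.
\end{proof}

\subsection{Three Classes of Terminals}

Let $T_1,T_2,T_3$ be a partition of $S$ into nonempty classes.
A \emph{triple} $(X_1,X_2,X_3)$ consists of a $T_j$-cut $X_j$ for each $j$.
Its \emph{core} is $X_1\cap X_2\cap X_3\subseteq\Omega\setminus S$, and its \emph{total slack} is $\sum_j\slack(X_j)$.
We first show that the core is removable for all three classes, up to an additive error.

\begin{lemma}
\label{lem:core}
Let $(X_1,X_2,X_3)$ be a triple with core $W$ and total slack $\mu$.
For every $j$ and every $T_j$-cut $X$,
\begin{align}
\label{eq:core1}w(\delta W\cap H[X])&\le\slack(X)+2\mu,\\
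\label{eq:core2}w(\delta X\cap H[W])&\le2\slack(X)+2\mu.
\end{align}
\end{lemma}

\begin{proof}
For any triple $(B_1,B_2,B_3)$, let $B_j^\circ$ be the set of points of $B_j$ that lie in neither of the other two sets.
It is a $T_j$-cut. Define the \emph{gain} of a hyperedge $h$ as
\[
 |\{j\mid h\in\delta B_j\}|-|\{j\mid h\in\delta B_j^\circ\}|.
\]
The gain is nonnegative.
Indeed, if $h\in\delta B_j^\circ$ for at least two indices $j$, then $h\in\delta B_j$ for each of these indices.
If $h\in\delta B_j^\circ$ for exactly one $j$, then $h\in\delta B_l$ for some $l$.
Since $w(\delta B_j^\circ)\ge\nu_{T_j}$, the weight of the hyperedges with positive gain is at most the total slack of the triple.

To prove \eqref{eq:core1}, we may assume $j=1$. Let $h\in\delta W\cap H[X]$.
Suppose first that $h\in\delta X_2\cap\delta X_3$, and consider the triple $(B_1,B_2,B_3)=(X,X_2,X_3)$.
Since $h\subseteq X$, it misses $B_2^\circ$ and $B_3^\circ$. So its gain is positive.

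Otherwise, as $h$ meets $W$, it is contained in $X_2$ or $X_3$, say in $X_2$.
Consider the triple $(X_1,X_2,X_3)$. Then $h$ misses $X_1^\circ$ and $X_3^\circ$.
If $h$ meets $X_2^\circ$, then $h\in\delta X_1\cap\delta X_3$.
If not, then $h$ lies in no $\delta X_l^\circ$, while it lies in some $\delta X_l$ because $h\in\delta W$.
In both cases its gain is positive.

The total slacks of these two triples are at most $\slack(X)+\mu$ and $\mu$. This proves \eqref{eq:core1}.

Since $X\setminus W$ is a $T_j$-cut, \eqref{eq:diff} gives
$\nu_{T_j}\le w(\delta X)-w(\delta X\cap H[W])+w(\delta W\cap H[X])$.
Together with \eqref{eq:core1}, this is \eqref{eq:core2}.
\end{proof}

\begin{lemma}
\label{lem:halve}
Let $W$ be the core of a triple of total slack $\mu$.
Let $Z_j$ be the $T_j$-cut obtained from $W$ by Lemmas~\ref{lem:fair} and~\ref{lem:trim}.
Then the triple $(Z_1,Z_2,Z_3)$ has total slack at most $\mu/2$.
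\end{lemma}

\begin{proof}
Fix $j$, let $C$, $F$, and $Z=Z_j$ be as in those lemmas, and put $b:=w(\delta C\cap H[W])$.
By \eqref{eq:core2} and \eqref{eq:fair1}, $b\le2\eta b+2\mu$, that is, $b\le25\mu/12$.
Every hyperedge of $F$ lies in $\delta W$ or in $\delta C\cap H[W]$.
Comparing $Z$ with $C$, and using \eqref{eq:fair1} and \eqref{eq:core1}, we obtain
\[
 \slack(Z)\le\slack(C)+\eta\,w(F\cap H[Z])\le\eta b+\eta\bigl(b+\slack(Z)+2\mu\bigr).
\]
Thus $49\slack(Z)\le2b+2\mu\le7\mu$, and the total slack is at most $3\mu/7$.
\end{proof}

\begin{proposition}
\label{prop:three}
For some $\kappa=O(\log(2+w(H)))$, there are sets $D_1,D_2,D_3$ with union $\Omega\setminus S$
such that $D_j$ is $\kappa$-removable for $T_j$.
They can be found by $O(\kappa)$ minimum-cost flow computations.
\end{proposition}

\begin{proof}
Start with $D_j:=\emptyset$ and the triple $X_j:=T_j\cup(\Omega\setminus S)$.
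Its core is $\Omega\setminus S$ and its total slack is at most $3w(H)$.
While the total slack is positive, apply Lemma~\ref{lem:halve} to the current core $W$,
add $W\setminus Z_j$ to $D_j$ for each $j$, and replace the triple by $(Z_1,Z_2,Z_3)$.
The total slack is an integer, so it vanishes after $O(\log(2+w(H)))$ rounds.
The final core is then $1$-removable for $T_1$ by \eqref{eq:core1}, and we add it to $D_1$.

A point that leaves the core in some round lies in $W\setminus Z_j$ for some $j$.
Hence the sets $D_j$ cover $\Omega\setminus S$.
They are $\kappa$-removable by Lemma~\ref{lem:trim} and Lemma~\ref{lem:removable}~(1).
\end{proof}

\subsection{Arbitrarily Many Terminals}

\begin{proof}[Proof of Theorem~\ref{thm:region}]
Identify the terminals with distinct binary strings of length $\lceil\log_2k\rceil$.
For two positions $j,l$ and a bit $b$, consider the partition of $S$ into
\[
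 \{s\mid s_j=b\},\qquad\{s\mid s_j\ne b,\ s_l=0\},\qquad\{s\mid s_j\ne b,\ s_l=1\},
\]
and discard it if a class is empty. This gives $O(\log^2k)$ partitions.
Any three distinct terminals lie in different classes of one of them.
Indeed, choose a position $j$ at which they do not all agree, let $b$ be the bit that occurs once there,
and let $l$ distinguish the other two terminals.

Apply Proposition~\ref{prop:three} to every partition.
For $s\in S$, let $D^s$ be the union, over all partitions, of the set obtained for the class containing $s$.
By Lemma~\ref{lem:removable}, $D^s$ is $K$-removable for $\{s\}$ with $K=O(\log^2k\cdot\log(2+w(H)))$.
Define
\[
 Y_s:=\{s\}\cup\bigl(\Omega\setminus(S\cup D^s)\bigr).
\]
For three distinct terminals $s,s',s''$, the partition separating them shows $D^s\cup D^{s'}\cup D^{s''}=\Omega\setminus S$.
So no point lies in three regions.
For an $s$-cut $X$ we have $X\cap Y_s=X\setminus D^s$.
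By \eqref{eq:diff}, $\delta(X\cap Y_s)\setminus\delta X\subseteq\delta D^s\cap H[X]$, which gives \eqref{eq:region}.
The number of flow computations is $O(K)$, and their data become integral after multiplication by $50$.

It remains to list the regions without forming the $k$ sets $D^s$.
Fix a nonterminal point $v$. For a given terminal $s$, we can test whether $v\in D^s$ in $O(\log^2k)$ time.
We descend the binary trie of the terminals, maintaining at most two disjoint subtrees
that together contain every $s$ with $v\in Y_s$.
In each step, split every maintained subtree at its first branching, unless it has only one terminal.
Any three of the resulting subtrees lie in different classes of one partition, namely
the one given by the two positions at which their paths from the root diverge.
One of the three sets of Proposition~\ref{prop:three} for this partition contains $v$, and we discard the corresponding subtree.
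We repeat this until at most two subtrees remain.
After $O(\log k)$ steps, at most two terminals are left, and we test them directly.
Thus the regions are listed in $O(|\Omega|\log^2k)$ time.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adil2019}
D.~Adil, R.~Kyng, R.~Peng, and S.~Sachdeva.
Iterative refinement for $\ell_p$-norm regression.
In \emph{Proc.\ SODA}, 2019.

\bibitem{Anshelevich2011}
E.~Anshelevich and A.~Karagiozova.
Terminal backup, 3D matching, and covering cubic graphs.
\emph{SIAM J. Comput.}, 40:678--708, 2011.

\bibitem{Bernath2015}
A.~Bern\'ath, Y.~Kobayashi, and T.~Matsuoka.
The generalized terminal backup problem.
\emph{SIAM J. Discrete Math.}, 29:1764--1782, 2015.

\bibitem{Brand2023}
J.~van den Brand, L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg, S.~Sachdeva, and A.~Sidford.
A deterministic almost-linear time algorithm for minimum-cost flow.
In \emph{Proc.\ FOCS}, 2023. arXiv:2309.16629.

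\bibitem{Chen2025}
L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg, and S.~Sachdeva.
Maximum flow and minimum-cost flow in almost-linear time.
\emph{J. ACM}, 72(3), 2025.

\bibitem{Cohen2021}
M.~B. Cohen, Y.~T. Lee, and Z.~Song.
Solving linear programs in the current matrix multiplication time.
\emph{J. ACM}, 68(1), 2021.

\bibitem{Ding2022}
M.~Ding, R.~Kyng, and P.~Zhang.
Two-commodity flow is equivalent to linear programming under nearly-linear time reductions.
In \emph{Proc.\ ICALP}, 2022.

\bibitem{Fukunaga2016}
T.~Fukunaga.
Approximating the generalized terminal backup problem via half-integral multiflow relaxation.
\emph{SIAM J. Discrete Math.}, 30:777--800, 2016.

\bibitem{Goldberg1997}
A.~V. Goldberg and A.~V. Karzanov.
Scaling methods for finding a maximum free multiflow of minimum cost.
\emph{Math. Oper. Res.}, 22:90--109, 1997.

\bibitem{He2024}
Z.~He, S.-E. Huang, and T.~Saranurak.
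Cactus representations in polylogarithmic max-flow via maximal isolating mincuts.
In \emph{Proc.\ SODA}, 2024. arXiv:2311.10706.

\bibitem{Hirai2015}
H.~Hirai.
L-extendable functions and a proximity scaling algorithm for minimum cost multiflow problem.
\emph{Discrete Optim.}, 18:1--37, 2015.

\bibitem{HI}
H.~Hirai and M.~Ikeda.
Node-connectivity terminal backup, separately-capacitated multiflow, and discrete convexity.
arXiv:2008.10052, 2020. Preliminary version in \emph{Proc.\ ICALP}, 2020.

\bibitem{Hochbaum1993}
D.~S. Hochbaum, N.~Megiddo, J.~Naor, and A.~Tamir.
Tight bounds and 2-approximation algorithms for integer programs with two variables per inequality.
\emph{Math. Program.}, 62:69--83, 1993.

\bibitem{Karzanov1994}
A.~V. Karzanov.
Minimum cost multiflows in undirected networks.
\emph{Math. Program.}, 66:313--325, 1994.

\bibitem{Lawler1973}
E.~L. Lawler.
Cutsets and partitions of hypergraphs.
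\emph{Networks}, 3:275--285, 1973.

\bibitem{Fair2023}
J.~Li, D.~Nanongkai, D.~Panigrahi, and T.~Saranurak.
Near-linear time approximations for cut problems via fair cuts.
In \emph{Proc.\ SODA}, 2023. arXiv:2203.00751.

\bibitem{LiPanigrahi2020}
J.~Li and D.~Panigrahi.
Deterministic min-cut in poly-logarithmic max-flows.
In \emph{Proc.\ FOCS}, 2020. arXiv:2111.02008.

\bibitem{Renegar1988}
J.~Renegar.
A polynomial-time algorithm, based on Newton's method, for linear programming.
\emph{Math. Program.}, 40:59--93, 1988.

\bibitem{Saranurak2019}
T.~Saranurak and D.~Wang.
Expander decomposition and pruning: Faster, stronger, and simpler.
In \emph{Proc.\ SODA}, 2019.

\end{thebibliography}

\end{document}
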